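\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\unob}{\mathrm{unob}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Int}{int}

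\begin{document}

\title{Lagrangian cobordism and affine functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all relations that embedded graded Lagrangian cobordisms impose on the fibres of the Lagrangian torus fibration over a connected oriented tropical affine manifold $B$ of dimension $n\ge2$. The fibre cobordism group is $H_0(B;\bigwedge^n\Aff)$. In particular its degree zero part is always divisible, which Sheridan and Smith proved for polarized tori. For closed $B$, we also show that the ends of a tautologically unobstructed cobordism between fibres agree in the tropical Chow group, whatever their multiplicities. This proves the conjecture of Sheridan and Smith that the unobstructed group is free when $B$ contains no tropical curve.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Flexibility and rigidity theorems}

How much a Lagrangian cobordism remembers about its ends depends on the conditions placed on it. Immersed cobordisms obey an $h$-principle, while Floer theory constrains cobordisms which bound no holomorphic discs. Embedded graded cobordisms lie between the two, because surgery on a double point usually destroys the grading.

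Sheridan and Smith \cite{SS} studied these relations for the fibres $F_b$ of
\[
X(B)=T^*B/T^*_\Z B\longrightarrow B,
\]
where $B$ is a connected oriented $n$-manifold with an atlas whose transition maps lie in $\R^n\rtimes SL(n,\Z)$. Their group $\Cob_\fib(X(B)/\C^*)$ is generated by the fibres. Its relations come from embedded graded cobordisms in $\C^*\times X(B)$ with fibres as ends. They proved that its homologically trivial part $\Cob_\fib(X(B)/\C^*)_{\hom}$ is divisible when $B$ is a polarized torus \cite[Theorem 1.2]{SS}.

We compute the group. Let $\Aff$ be the local system of affine functions with integer slope, viewed as a system of discrete abelian groups with stalk $\R\oplus\Z^n$. Exterior powers are taken over $\Z$. If $b\in B$ has oriented integral affine coordinates $x_i=b_i$, put
\[
\sigma(b)=(x_1-b_1)\wedge\dots\wedge(x_n-b_n)\in\ext^n\Aff_b .
\]

\begin{thm}[= Theorem \ref{thm:formula}]\label{thm:A}
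For every $B$ of dimension $n\ge2$, the assignment $F_b\mapsto\sigma(b)$ is an isomorphism
\[
\Cob_\fib(X(B)/\C^*)\ \cong\ H_0\bigl(B;\ext^n\Aff\bigr).
\]
The group $\Cob_\fib(X(B)/\C^*)_{\hom}$ is divisible, and $\Cob_\fib(X(B)/\C^*)$ maps isomorphically onto a direct summand of the full cobordism group $\Cob(X(B)/\C^*)$.
\end{thm}

Here $B$ need not be polarized, a torus, or compact. For the circle, which is not covered, see \cite{Haug,SS}. When $B$ is a torus, the Pontryagin product $F_a\star F_b=F_{a+b}$ makes the answer a ring.

\begin{thm}[= Corollary \ref{cor:tori}]\label{thm:B}
Let $B=\R^n/\Gamma$ be any tropical affine torus with $n\ge2$. There is an isomorphism with a graded ring
\[
\Cob_\fib(X(B)/\C^*)\cong\Z\oplus B\oplus D_2\oplus\dots\oplus D_n,\qquad
D_k=\frac{\ext^k\R\otimes\ext^k\Z^n}{\Gamma\cdot\bigl(\ext^{k-1}\R\otimes\ext^{k-1}\Z^n\bigr)} .
\]
Each of $D_2,\dots,D_n$ is a $\Q$-vector space of uncountable dimension. The torsion subgroup is that of $B$. The ideal $\mathcal I$ of degree zero classes satisfies $\mathcal I^{n}\neq0$ and $\mathcal I^{n+1}=0$.
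\end{thm}

\begin{example}
For $B=\R^2/\Z^2$ we get $D_2=\ext^2(\R/\Q)$. The relation
\[
F_{(0,0)}+F_{(s,t)}=F_{(s,0)}+F_{(0,t)}
\]
holds if and only if $1,s,t$ are linearly dependent over $\Q$.
\end{example}

A cobordism is \emph{unobstructed} in the sense of \cite{SS} if it comes with an almost-complex structure for which it bounds no holomorphic disc and meets no holomorphic sphere. Such cobordisms define a group $\Cob^\unob_\fib(X(B)/\C^*)$. If $B$ contains no tropical curve, \cite[Theorem 1.3]{SS} excludes non-trivial unobstructed cobordisms between tuples of \emph{pairwise distinct} fibres. That does not determine the group, since a relation may involve repeated fibres. We remove the restriction on the ends.

\begin{thm}[= Theorem \ref{thm:chow} and Corollary \ref{cor:free}]\label{thm:C}
For every closed $B$, the assignment $F_b\mapsto b$ defines a homomorphism
\[
\Cob^\unob_\fib(X(B)/\C^*)\longrightarrow\CH_0(B)
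\]
to the tropical Chow group. If $B$ contains no non-constant tropical curve, then $\Cob^\unob_\fib(X(B)/\C^*)$ is the free abelian group $\Z^B$ on the points of $B$.
\end{thm}

The second assertion is the conjecture made in \cite[\S5.8]{SS}.

\begin{rmk}
In every chart of every $B$ with $n\geq2$, our construction gives an embedded graded cobordism between $(F_b,F_{b+(s+t)e_1})$ and $(F_{b+se_1},F_{b+te_1})$, for small $s,t$. So a grading alone does not suffice for the rigidity in Theorem \ref{thm:C}, even for distinct fibres. We do not compute the unobstructed group when $B$ contains curves, and we do not treat bounding cochains.
\end{rmk}

\subsection{Lagrangian cobordism and $h$-principles}

A Lagrangian in $X(B)$ lifts locally to a Legendrian in $J^1B$, uniquely up to an affine function. This gives a degree one cohomology class with coefficients in $\Aff$. Its $n$th divided power is the invariant in Theorem \ref{thm:A}.

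To show that there are no other invariants, we reduce algebraically to relations supported in a two-dimensional chart. Such a relation is realized by an immersed graded three-manifold, using the Gromov--Lees theorem. We then prove that in dimension three a double point of \emph{any} index can be removed without losing the grading (Theorem \ref{thm:embed}).

This last step rests on the Lagrangian caps of Eliashberg and Murphy \cite{EM}. It adapts the argument by which Ekholm, Eliashberg, Murphy and Smith \cite{EEMS} found a Maslov zero $S^1\times S^2$ in $\C^3$. In particular, the use of the double point created by Legendrian stabilization is their idea. Cobordism groups of Lagrangian immersions were expressed through Thom spectra by Eliashberg \cite{El} and Audin \cite{Au} in the exact case, and by Rathel-Fournier \cite{RF} in general. Our invariant is a characteristic number of the kind that occurs in that theory.

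\subsection{Cobordism and zero-cycles}

Mirror symmetry compares fibres of $X(B)$ with points of a rigid analytic space $Y(B)$, and cobordism with rational equivalence. From this viewpoint Theorem \ref{thm:A} is modelled on the Bloch--Quillen formula $\CH_0(Y)=H^n(Y,\mathcal K_n)$ \cite{Qu}, with $\ext^n\Aff$ in place of $\mathcal K_n$. Theorem \ref{thm:B} contains analogues of Beauville's decomposition \cite{Be}, Roitman's torsion theorem \cite{Ro} and Bloch's nilpotence theorem \cite{Bl}. None of these results is used in the proofs.

Parts of this picture were known. Infinite-dimensionality in the sense of Mumford was proved by Sheridan and Smith \cite{SS2} in real dimension four, and by Mu\~niz-Brea \cite{MB1} in higher dimensions. The work closest to Theorem \ref{thm:B} is that of Mu\~niz-Brea \cite{MB2}. For polarized tori and immersed cobordisms, he proved that $\mathcal I^{n+1}=0$ and identified $\mathcal I/\mathcal I^2$ with the Albanese torus. His remark that a polarization is necessary invokes \cite[Theorem 1.3]{SS}, and so concerns unobstructed cobordisms.

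For Theorem \ref{thm:C} we follow \cite{SS} in tropicalizing the support of the family Floer complex. There, the support is shown to reach the ends by an implicit function theorem, which requires the ends to be distinct or separable by a deformation. We instead give each curve in the support its multiplicity in the complex, and recover the ends from an Euler characteristic. We also prove the balancing statement that is left as an assumption in \cite[\S5.3]{SS}. A balancing theorem for general analytic spaces is due to Chambert-Loir and Ducros \cite{CLD}.

\section{Cobordism preliminaries}

\subsection{Tropical affine manifolds}

Throughout, $B$ is connected and oriented. An \emph{open box} $U\subset B$ is a product of open intervals in oriented integral affine coordinates. On it $\Aff(U)=\R\oplus\Z x_1\oplus\dots\oplus\Z x_n$, so
\begin{equation}\label{eq:split}
\ext^n\Aff(U)=\bigoplus_{S\subset\{1,\dots,n\}}\ext^{|S|}\R ,
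\end{equation}
where the summand $S$ is multiplied by $\bigwedge_{i\notin S}x_i$. The $S$-component of $\sigma(b)$ is $b_S=\bigwedge_{i\in S}b_i$, up to a sign depending only on $S$. The element $\sigma(b)$ is independent of coordinates, being the positive generator of the top exterior power of the lattice of affine functions vanishing at $b$.

The summands with $S\ne\emptyset$ are $\Q$-vector spaces. The summand $S=\emptyset$ is $\Z$, and projection to it is the map $\deg:\ext^n\Aff\to\ext^nT^*_\Z B=\Z$ induced by the differential.

Let $\pi=\pi_1(B)$, let $A$ be the group of sections of $\Aff$ on the universal cover $\tilde B$, and let $M=A/\R\cong\Z^n$. We write
\[
D(B)=H_0\bigl(B;\ext^n\Aff\bigr)=\bigl(\ext^nA\bigr)_\pi .
\]

\subsection{Lagrangian cobordism}

We use the conventions of \cite[\S2]{SS}. A \emph{grading} of a Lagrangian is a lift of its Gauss map to a fixed fibrewise universal cover of the oriented Lagrangian Grassmannian \cite{Se1}. Equivalently, it is a real lift of the phase of a complex volume form. A grading determines an orientation, which is reversed by the shift $L\mapsto L[1]$. Each fibre $F_b$ has a natural grading.

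A \emph{planar} cobordism is a graded Lagrangian $V\subset\C\times X(B)$ which, outside a compact set, is a union of products of disjoint horizontal rays with closed graded Lagrangians. A \emph{cylindrical} cobordism is defined in the same way in $\C^*\times X(B)$, where $\C^*=X(\R)$ has coordinates $(r,\theta)$ and the rays are radial. Cobordisms are embedded unless we say otherwise. Every planar cobordism gives a cylindrical one with the same ends.

The group $\Cob(X(B)/\C^*)$ is generated by closed graded Lagrangians, and each cobordism equates the sum of its positive ends with the sum of its negative ends. If all ends of $V$ are fibres, we write $\partial^\pm V\in\Z^B$ for these two sums, counting $F_b[s]$ as $(-1)^sb$. Then $\Cob_\fib(X(B)/\C^*)$ is the quotient of $\Z^B$ by the elements $\partial^+V-\partial^-V$. A fibre meets the zero section once, so the homologically trivial classes are those of degree zero.

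\subsection{A characteristic number}\label{sec:char}

The discrete group $G=A\rtimes\pi$ acts on $J^1\tilde B=T^*\tilde B\times\R$. Here $\pi$ acts by deck transformations, and $A$ by adding $1$-jets. Let $\Sigma$ be $\C$ or $\C^*$, and let $\lambda$ be the canonical one-form on $T^*\tilde B$. Choose a one-form $\lambda_\Sigma$ on $\Sigma$ so that $d(\lambda_\Sigma+\lambda)$ is, up to sign, the product symplectic form.

Let $i:V\to\Sigma\times X(B)$ be a Lagrangian immersion. A \emph{local potential} is a local lift $\tilde\imath$ of the second component of $i$ to $T^*\tilde B$, together with a function $f$ such that
\[
df=\tilde\imath^*\lambda+i^*\lambda_\Sigma .
\]
Local potentials exist because $i$ is Lagrangian. The group $G$ acts simply transitively on their germs at each point. Indeed $G/\R=M\rtimes\pi$ is the deck group of $T^*\tilde B\to X(B)$, and $\R$ changes $f$ by a constant. So the germs form a principal $G$-bundle, classified by a map $c_V:V\to BG$.

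The same construction without $\Sigma$ gives $c_L:L\to BG$ for a Lagrangian $L$ in $X(B)$. If $L$ is an end of $V$, then $c_V$ restricts to $c_L$.

Let $u\in H^1(G;A)$ be the class of the crossed homomorphism $(a,\gamma)\mapsto a$. Cup and wedge product give $u^n\in H^n(G;\ext^nA)$.

\begin{lem}\label{lem:divided}
There is a class $w\in H^n(G;\ext^nA)$ whose image in $H^n(G;\ext^nA\otimes\Q)$ is $u^n/n!$.
\end{lem}

\begin{proof}
By \eqref{eq:split}, the degree gives an exact sequence
\[
0\to\ext^nA\to\ext^nA\otimes\Q\to\Q/\Z\to0 .
\]
So we need $u^n/n!$ to vanish in $H^n(G;\Q/\Z)$. Let $\bar u\in H^1(M\rtimes\pi;M)$ be the class of $(m,\gamma)\mapsto m$. It suffices to show that $\bar u^n/n!\in H^n(M\rtimes\pi;\Q)$ comes from an integral class.

A classifying space for $M\rtimes\pi$ is the oriented torus bundle $E\to B\pi$ with fibre $\mathbb T=(M\otimes\R)/M$. The Thom class of its zero section gives $\tau\in H^n(E;\Z)$. We use Lieberman's trick. Fibrewise doubling $\phi:E\to E$ acts on $H^p(\pi;H^{n-p}(\mathbb T;\Q))$ by $2^{n-p}$. By the Serre spectral sequence, $\phi^*$ is invertible on $H^n(E;\Q)$, and its $2^n$-eigenspace injects into $H^n(\mathbb T;\Q)$.

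The class $\bar u^n$ lies in this eigenspace, since $\phi^*\bar u=2\bar u$. The transfer $\phi_!$ fixes $\tau$, since $\phi$ maps a tubular neighbourhood of the zero section homeomorphically onto another, preserving the orientation of the fibres. As $\phi_!\phi^*=2^n$ and $\phi^*$ is invertible, we get $\phi^*\tau=\phi^*\phi_!\tau=2^n\tau$. Both $\tau$ and $\bar u^n/n!$ evaluate to $\pm1$ on $\mathbb T$. Hence they agree rationally up to sign.
\end{proof}

\begin{prop}\label{prop:invariant}
There is an invariant $\delta(L)\in D(B)$ of closed oriented Lagrangians in $X(B)$ with the following properties. It changes sign with the orientation, $\delta(F_b)=\sigma(b)$, and $\sum\delta(L^+_i)=\sum\delta(L^-_j)$ whenever the tuples $(L_i^+)$ and $(L^-_j)$ are the ends of an oriented immersed planar or cylindrical cobordism.
\end{prop}

\begin{proof}
Push $w$ forward to the constant coefficients $D(B)$, and set $\delta(L)=\langle c_L^*w,[L]\rangle$. Cobordism invariance holds because $c_V$ extends the maps $c_{L^\pm}$.

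On a fibre, $\lambda$ vanishes and we can take $f=0$. So $c_{F_b}$ is induced by the homomorphism $\pi_1(F_b)=M\to A$ which sends $m$ to the affine function with differential $m$ that vanishes at a chosen lift of $b$. If $p_i\in\R/\Z$ are the fibre coordinates, this says
\begin{equation}\label{eq:ub}
c_{F_b}^*u=\sum_i(x_i-b_i)\,[dp_i]\ \in H^1(F_b;A).
\end{equation}
Thus $u^n/n!$ evaluates to $\pm\sigma(b)$ on $F_b$, with a sign depending only on $n$. The same holds for $w$, because $\ext^nA$ is torsion-free. We replace $w$ by $-w$ if necessary.
\end{proof}

\section{Affine functions}

\subsection{Generators and relations}

A \emph{coordinate plane} in an open box is a subset obtained by fixing all but two of the coordinates.

\begin{lem}\label{lem:local}
Let $U=I_1\times\dots\times I_n$ be an open box with $n\ge2$. Then $\sigma:\Z^U\to\ext^n\Aff(U)$ is onto. Its kernel is generated by those of its elements which are supported on a coordinate plane.
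\end{lem}

\begin{proof}
The map $\Z^{I_i}\to\Z\oplus\R$, $[t]\mapsto(1,t)$, is onto, because differences of points of $I_i$ generate $\R$. Taking tensor products gives a surjection
\[
\Z^U=\bigotimes_i\Z^{I_i}\longrightarrow\bigotimes_i(\Z\oplus\R)=\bigoplus_S\R^{\otimes S},
\]
whose kernel is generated by cycles supported on coordinate lines. Up to signs, $\sigma$ is this surjection followed by the quotient maps $\R^{\otimes S}\to\ext^{|S|}\R$.

The kernel of these quotient maps is generated by pure tensors having the same entry $(0,t)$ in two positions $i$ and $j$. Choose $\kappa\in\Z^{I_i\times I_j}$ mapping to $(0,t)\otimes(0,t)$. Each remaining entry is an integer combination of elements $(1,b_k)$ with $b_k\in I_k$. So the tensor is an integer combination of images of cycles $\kappa\times\{b'\}$. These cycles lie in $\ker\sigma$ and are supported on coordinate planes.
\end{proof}

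\begin{lem}\label{lem:global}
For $n\geq2$, the map $\sigma:\Z^B\to D(B)$ is onto. Its kernel is generated by the kernels of the maps $\Z^U\to\ext^n\Aff(U)$, for $U$ an open box.
\end{lem}

\begin{proof}
Let $Q$ be the quotient of $\Z^B$ by these kernels, so that $\sigma$ descends to $Q\to D(B)$. By Lemma \ref{lem:local}, each box gives a homomorphism $\ext^n\Aff(U)\to Q$ sending $\sigma(b)$ to $b$. These homomorphisms are compatible with inclusions of boxes, as one checks on the generators $\sigma(b)$. The boxes form a basis of contractible open sets, so $D(B)$ is the colimit of the groups $\ext^n\Aff(U)$. We obtain a map $D(B)\to Q$, which is inverse to $\sigma$.
\end{proof}

\subsection{Divisibility}

\begin{lem}\label{lem:div}
The kernel of $\deg:D(B)\to\Z$ is divisible.
\end{lem}

\begin{proof}
Taking coinvariants is right exact. So this kernel is a quotient of the kernel of $\deg:\ext^nA\to\Z$, which is a $\Q$-vector space by \eqref{eq:split}.
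\end{proof}

\subsection{Tori}

Consider the graded ring
\[
\fA=\bigoplus_{k=0}^n\ext^k\R\otimes\ext^k\Z^n,\qquad(\alpha\otimes\mu)(\alpha'\otimes\mu')=(\alpha\wedge\alpha')\otimes(\mu\wedge\mu').
\]
It is commutative and generated by $\fA_1=\R^n$. We have $\fA_0=\Z$, and $\fA_k$ is a $\Q$-vector space for $k\ge1$. For $b\in\R^n$,
\[
\exp(b)=\sum_k\frac{b^k}{k!}=\prod_i(1+b_i\otimes e_i)=\sum_Sb_S\otimes e_S .
\]

\begin{prop}\label{prop:tori}
If $B=\R^n/\Gamma$, then $\sigma(b)\mapsto\exp(b)$ identifies $D(B)$ with the quotient of $\fA$ by the ideal generated by $\Gamma\subset\fA_1$.
\end{prop}

\begin{proof}
By \eqref{eq:split}, there is an isomorphism $\ext^nA\cong\fA$ taking $\sigma(b)$ to $\exp(b)$ for all $b\in\R^n$. These elements generate. Hence translation by $\gamma\in\Gamma$ acts as multiplication by $\exp(\gamma)$, and $D(B)$ is the quotient by the ideal generated by all $\exp(\gamma)-1$. Finally,
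\[
\exp(\gamma)-1=\gamma\,(1+\gamma/2!+\gamma^2/3!+\cdots),
\]
and the second factor is a unit of $\fA$.
\end{proof}

\section{From relations to cobordisms}

\subsection{Immersed cobordisms}

We use the following relative form of the $h$-principle for Lagrangian immersions; see \cite[\S3.4.2]{Gr} and \cite{Lees}.

\begin{thm}[Gromov--Lees]\label{thm:GL}
Let $W$ be a compact manifold and $(N,\omega)$ a symplectic manifold of twice its dimension. Let $f_0:W\to N$ be a smooth map which is a Lagrangian immersion near $\partial W$, with $[f_0^*\omega]=0$ in $H^2(W,\partial W;\R)$. Let $\Psi:TW\to f_0^*TN$ be a bundle monomorphism with Lagrangian image, equal to $df_0$ near $\partial W$. Then $(f_0,\Psi)$ is homotopic through such pairs, relative to a neighbourhood of $\partial W$, to $(f,df)$ for a Lagrangian immersion $f$.
\end{thm}

\begin{lem}\label{lem:extend}
Let $W$ be a compact oriented $3$-manifold, and let $N$ be a symplectic $6$-manifold with a Maslov cover. Suppose that $f_0:W\to N$ is a graded Lagrangian immersion near $\partial W$, inducing the given orientation, and that $[f_0^*\omega]=0$ in $H^2(W,\partial W;\R)$. Then some graded Lagrangian immersion $W\to N$ agrees with $f_0$ and its grading near $\partial W$.
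\end{lem}

\begin{proof}
Consider the bundle over $W$ whose fibre at $y$ consists of the linear injections $T_yW\to T_{f_0(y)}N$ with Lagrangian image, together with a grading of the oriented image. The space of such injections is homotopy equivalent to $U(3)$, and adding the grading passes to its universal cover. So the fibre is homotopy equivalent to $SU(3)$, which is $2$-connected. The given section near $\partial W$ therefore extends over $W$. Apply Theorem \ref{thm:GL}, and lift the resulting homotopy to the Maslov cover.
\end{proof}

\begin{prop}\label{prop:immersed}
Let $U\subset\R^2$ be an open box. Suppose that points $b_i^+,b_j^-\in U$ satisfy $\sum\sigma(b_i^+)=\sum\sigma(b_j^-)$ in $\ext^2\Aff(U)$. Then there is an immersed graded planar cobordism in $\C\times X(U)$ with ends $(F_{b_i^+})$ and $(F_{b_j^-})$.
\end{prop}

\begin{proof}
Here $G=A=\Aff(U)$ is abelian, and its second oriented bordism group is
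\[
\Omega_2^{SO}(BA)=H_2(A;\Z)=\ext^2A .
\]
By \eqref{eq:ub}, the bordism class of $c_{F_b}$ is $\sigma(b)$. So there is a compact oriented $3$-manifold $W$, with boundary $\bigsqcup F_{b_i^+}\sqcup\bigsqcup(-F_{b_j^-})$, over which the classes \eqref{eq:ub} extend to a class in $H^1(W;A)$.

Split $A=\R\oplus M$ by $a\mapsto(a(0),da)$, and write $X(U)=U\times\mathbb T$ with $\mathbb T=\R^2/\Z^2$. The $M$-component of our class shows that the identifications $F_{b}=\mathbb T$ on the boundary extend to a map $W\to\mathbb T$. The $\R$-component shows that the classes $\sum_kb_k[dp_k]\in H^1(F_b;\R)$ on the boundary extend to a class $\beta\in H^1(W;\R)$.

Since $\C\times U$ is convex, we can complete the map to $\mathbb T$ to a map $f_0:W\to\C\times U\times\mathbb T$ which, on a collar of $\partial W$, parametrizes the beginnings of the required ends. The symplectic form has a primitive $\mu_\C+\sum_kx_k\,dp_k$, with $\mu_\C$ a one-form on $\C$. Its pullback is closed on the collar, and has class $\beta|_{\partial W}$ there. So $[f_0^*\omega]\in H^2(W,\partial W;\R)$ is the coboundary of $\beta|_{\partial W}$, which is zero. Apply Lemma \ref{lem:extend} and attach the ends.
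\end{proof}

\subsection{Filling loose spheres}\label{sec:loose}

We recall Legendrian stabilization \cite{Mu}, \cite[\S2]{EEMS} in a form suited to computing gradings.

Let $K_0=\R^3\cap S^5$. A point of $K_0$ has a contact chart $J^1\R^2$ in which the front of $K_0$ consists of two sheets $z=\pm h(x)$ over $\{x_1\ge0\}$. Here $h>0$ for $x_1>0$, and $h=x_1^{3/2}$ near the cusp edge $x_1=0$. After a change of front coordinates $(x,z)\mapsto(x,g(x)z)$, we may assume that $h=1/2$ on two disjoint discs $\Delta_1,\Delta_2$.

Choose $\psi_j\ge0$ with compact support in the interior of $\Delta_j$, whose only critical point in $\{\psi_j>0\}$ is a non-degenerate maximum with value $2$. For $k=1,2$, let $K_k$ be obtained by replacing the lower sheet with $-h+\sum_{j\le k}\psi_j$. These embedded Legendrian spheres are stabilizations, and hence loose.

The symplectization of the chart embeds in $\C^3\setminus\{0\}$. It can be identified with $T^*((0,\infty)\times\R^2)$ so that the graph of $d\Phi(t,x)$ is given by $z=\partial_t\Phi$ and $y=t^{-1}\partial_x\Phi$. The cone over $K_0$ then has sheets $\Phi_\pm=\pm th$.

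Fix a smooth function $\rho(t)$ with $\rho=0$ for $t\le1$ and $\rho=t$ for $t\gg0$. We require that $\rho''>0$ from $t=1$ until $\rho'$ exceeds $1$, and that $\rho'\ge1$ from then on.

\begin{lem}\label{lem:fill}
For $k=1,2$ there is an embedded graded Lagrangian in $\C^3$ which coincides with the cone over $K_k$ outside a compact set.
\end{lem}

\begin{proof}
Start with $\R^3$, and replace $\Phi_-$ by $-th+\rho(t)\sum_{j\le k}\psi_j$. The result is a Lagrangian immersion of $\R^3$, so it can be graded. It is the cone over $K_k$ at infinity.

Double points are critical points of $\Phi_+-\Phi_-$ with $x_1>0$. They lie over the discs $\Delta_j$ with $j\le k$, where this function is $t-\rho(t)\psi_j(x)$. The equations are
\[
\rho'\psi_j=1,\qquad\rho\,d\psi_j=0 .
\]
So there is one double point over each of these discs, where $x$ is the maximum of $\psi_j$ and $\rho'=1/2$. At this point the Hessian of $\Phi_+$ vanishes. The Hessian of $\Phi_-$ is $\operatorname{diag}(2\rho'',\rho\operatorname{Hess}\psi_j)$, of signature $(+,-,-)$.

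The phase of the graph of $d\Phi$ is, modulo $\pi$, the sum of the arctangents of the eigenvalues of $\operatorname{Hess}\Phi$. Normalize the grading to equal this sum on the upper sheet. At the cusp edge, one eigenvalue tends to $+\infty$ on the upper sheet and to $-\infty$ on the lower sheet. So on the lower sheet the grading is this sum plus $\pi$. In suitable unitary coordinates, the two graded tangent planes at a double point are therefore
\[
(\R^3,\ 0)\qquad\text{and}\qquad\bigl(e^{i\alpha}\R\oplus e^{-i\beta_1}\R\oplus e^{-i\beta_2}\R,\ \ \pi+\alpha-\beta_1-\beta_2\bigr),
\]
with $\alpha,\beta_1,\beta_2\in(0,\pi/2)$. Move $\alpha$ to $\pi/3$ and both $\beta_i$ to $2\pi/3$, staying within $(0,\pi)$. The planes remain transverse, and the second becomes $(e^{i\pi/3}\R^3,0)$. The symplectic group acts transitively on pairs of transverse Lagrangian planes. Hence there is a graded Darboux chart in which the two sheets are $\R^3$ and $e^{i\pi/3}\R^3$, both with grading $0$.

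Now perform Lagrange surgery \cite{Po}, with handle $\{\gamma(s)v:v\in S^2\subset\R^3\}$. Here $\gamma$ is an embedded curve in the sector $0\le\arg\le\pi/3$, avoiding $0$, which enters along the real axis and leaves along the other boundary ray. The phase of the handle is $\arg\gamma'+2\arg\gamma$ modulo $\pi$. The continuous lift of this function which starts at $\pi$ ends at $\pi/3+2\pi/3=\pi$. So the grading extends over the handle. Doing this at each double point proves the lemma.
\end{proof}

\begin{lem}\label{lem:down}
There is a Lagrangian immersion $S^2\times\R\to\C^3\setminus\{0\}$ which is the cone over $K_2$ near the origin and the cone over $K_1$ near infinity, and which has exactly one double point. This double point is transverse.
\end{lem}

\begin{proof}
Take $\Phi_-=-th+t\psi_1+(t-\rho(t))\psi_2$. Double points lie over $\Delta_2$, and solve
\[
(1-\rho')\psi_2=1,\qquad(t-\rho)\,d\psi_2=0 .
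\]
The first equation gives $\rho'<1$, which implies $t-\rho>0$ by the choice of $\rho$. So $x$ is the maximum of $\psi_2$ and $\rho'=1/2$. This critical point of $\Phi_+-\Phi_-$ is non-degenerate.
\end{proof}

\subsection{Removing double points}

The following is a special case of \cite[Theorem 2.3]{EM}. In dimension three the self-intersection number in that theorem is the number of double points modulo $2$, so no sign conventions are involved.

\begin{thm}[Eliashberg--Murphy]\label{thm:EM}
Let $L$ be a connected $3$-manifold and $f:L\to\C^3\setminus\{0\}$ a proper, exact, self-transverse Lagrangian immersion with a finite even number of double points. Suppose that near the origin $f$ is an embedding onto the cone over a connected loose Legendrian. Suppose also that the complement of its image contains arbitrarily large symplectic balls. Then there is a compactly supported Lagrangian regular homotopy from $f$ to an embedding.
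\end{thm}

\begin{thm}\label{thm:embed}
Let $f$ be a proper graded Lagrangian immersion of a $3$-manifold, which is an embedding apart from finitely many transverse double points. Then there is an embedded graded Lagrangian which agrees with $f$, including the grading, outside arbitrarily small neighbourhoods of the double points.
\end{thm}

\begin{proof}
Near a double point, choose a Darboux ball in which the sheets are $\R^3$ and $i\R^3$. Their gradings are arbitrary. By rescaling, it suffices to find an embedded graded Lagrangian in $\C^3$ which agrees with these two graded planes outside a compact set.

Let $W$ be the complement of three open balls in $S^3$. Map collars of two boundary components to the two graded planes near a large sphere. Map a collar of the third to the cone over $K_1$, with any grading, near a small sphere. We can choose the parametrizations to respect orientations. This map extends to $W\to\C^3\setminus\{0\}$, since the target is $4$-connected. Moreover $H^2(W,\partial W;\R)\cong H_1(W;\R)=0$.

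Apply Lemma \ref{lem:extend}, attach the three conical ends, and perturb. We obtain a proper self-transverse graded Lagrangian immersion $g:L\to\C^3\setminus\{0\}$ with finitely many double points, where $L$ is $S^3$ minus three points. If their number is odd, splice a small copy of the cylinder from Lemma \ref{lem:down} into the end at the origin. This adds one double point and changes the link to $K_2$. The domain is still $L$, so the grading extends.

The immersion is exact because $H^1(L;\R)=0$. Its image lies in the union of a bounded set and two planes, so its complement contains arbitrarily large round balls. Theorem \ref{thm:EM} therefore deforms $g$ to an embedding. The grading is carried along the regular homotopy, and is unchanged outside a compact subset of $L$.

A sufficiently small ball about the origin meets this embedding only in the cone over $K_k$, where $k=1$ or $2$. Replace that cone by a small copy of the filling from Lemma \ref{lem:fill}. Since $K_k$ is connected, a shift of the grading of the filling matches the grading of the cone.
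\end{proof}

\subsection{Consequences for cobordisms}

\begin{thm}\label{thm:formula}
For $n\ge2$, the map $\delta:\Cob_\fib(X(B)/\C^*)\to D(B)$ is an isomorphism. The degree zero subgroup is divisible, and $\Cob_\fib(X(B)/\C^*)\to\Cob(X(B)/\C^*)$ is split injective.
\end{thm}

\begin{proof}
By Proposition \ref{prop:invariant} and Lemma \ref{lem:global}, $\delta$ is well defined and onto. We must realize the kernel of $\sigma:\Z^B\to D(B)$ by cobordisms. By Lemmas \ref{lem:local} and \ref{lem:global}, it is enough to treat a cycle $\kappa\times\{b'\}$ in a box $U\times U'$, where $\dim U=2$, which vanishes in $\ext^n\Aff(U\times U')$.

The components in \eqref{eq:split} involving only the coordinates of $U$ show that $\sigma(\kappa)=0$ in $\ext^2\Aff(U)$. Write $\kappa$ as a difference of effective cycles. Proposition \ref{prop:immersed} gives an immersed graded cobordism in $\C\times X(U)$ between them. After a compactly supported perturbation, its only self-intersections are finitely many transverse double points. Theorem \ref{thm:embed} replaces it with an embedded graded cobordism $V$ with the same ends. Then
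\[
V\times F_{b'}\subset\C\times X(U)\times X(U')\subset\C\times X(B)
\]
is an embedded graded cobordism which realizes $\kappa\times\{b'\}$.

Divisibility follows from Lemma \ref{lem:div}. The splitting exists because $\delta$ is defined on all of $\Cob(X(B)/\C^*)$.
\end{proof}

\begin{rmk}
The relations were realized by planar embedded graded cobordisms, and $\delta$ is invariant under cylindrical immersed oriented ones. So these two classes of cobordisms, and every class between them, define the same group of fibres.
\end{rmk}

\begin{cor}\label{cor:tori}
If $B=\R^n/\Gamma$ with $n\geq2$, then $F_b\mapsto\exp(b)$ is a ring isomorphism from $\Cob_\fib(X(B)/\C^*)$ to $\fA/(\Gamma)$, and the conclusions of Theorem \ref{thm:B} hold.
\end{cor}

\begin{proof}
The isomorphism combines Theorem \ref{thm:formula} with Proposition \ref{prop:tori}. It respects products because $\exp(a+b)=\exp(a)\exp(b)$. The ideal $(\Gamma)$ is homogeneous. It equals $\Gamma$ in degree one, and the $\Q$-subspace $\Gamma\cdot\fA_{k-1}$ in degree $k\ge2$. This gives the decomposition and the statement about torsion.

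Let $R_0\subset\R$ be the $\Q$-span of the coordinates of the elements of $\Gamma$. It has finite dimension. The group $D_k$ surjects onto $\ext^k(\R/R_0)\otimes\ext^k\Z^n$, which has uncountable dimension for $2\le k\le n$. Finally, $\fA$ is generated in degree one, so $\mathcal I^k$ is the sum of the pieces of degree at least $k$.
\end{proof}

\section{From cobordisms to curves}

This section is independent of Sections 3 and 4. We assume that $B$ is closed. We fix an unobstructed cylindrical cobordism $V$, as defined in \cite[\S5.4]{SS}, all of whose ends are fibres.

A \emph{tropical curve} is a locally finite graph with edges of rational slope, carrying positive integer weights $w_e$, such that $\sum w_eu_e=0$ at each vertex. Here $u_e$ is the primitive outgoing direction of $e$. If a tropical curve $C\subset\R\times B$ is a union of rays parallel to $\R$ near $\pm\infty$, its weighted ends define $\partial^\pm C\in\Z^B$. The group $\CH_0(B)$ of \cite[\S3.1]{SS} is the quotient of $\Z^B$ by the elements $\partial^+C-\partial^-C$.

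\subsection{Family Floer complexes}

Let $\Lambda$ be the Novikov field, with variable $T$, over an algebraically closed field $\Bbbk$ of characteristic two. Let $\trop:Y\to\R\times B$ be the rigid analytic mirror of $\C^*\times X(B)$ \cite[\S5.2]{SS}. In integral affine coordinates, $\trop$ is the map $\val:(\Lambda^*)^{n+1}\to\R^{n+1}$.

A compact rational polytope $P$ in a chart has an affinoid preimage $Y_P$, whose ring of functions $\cO_P$ consists of the Laurent series converging there. When $P$ is a single point $y$, the ring $\cO_y$ is the completed group ring of $H_1(F_y)$, where $F_y\subset\C^*\times X(B)$ is the fibre over $y$. The inclusion $Y_y\subset Y_P$, for $y\in P$, is an affinoid subdomain. So it is flat and preserves completed local rings \cite[\S7.3.2]{BGR}.

Let $CF^*(F_y,V;\cO_y)$ be the Floer complex in which a strip $v$ has weight $T^{E(v)}z^{[\partial v]}$. Its definition and invariance are those of \cite[\S5.4]{SS}. The monomials $z^{[\partial v]}$ have norm one, so Gromov compactness gives convergence of the differential, continuation maps and homotopies, just as for a unitary local system. We use two standard properties of this complex.

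\smallskip
\noindent\textbf{(F1)} \emph{Every point of $\R\times B$ has a polytope neighbourhood $P$, and a bounded complex $C_P$ of finite free $\cO_P$-modules, such that $C_P\otimes\cO_y$ is homotopy equivalent to $CF^*(F_y,V;\cO_y)$ for all $y\in P$.}

This is Fukaya's trick \cite{Fu}, \cite[\S3]{Ab}. The complex $C_P$ is constructed for cobordisms in \cite[\S5.5]{SS}. The comparison there identifies the moduli spaces of strips and their weights, so it applies to the coefficients $\cO_y$. We call such a $P$ a \emph{Floer chart}. Smaller polytopes are again Floer charts.

\smallskip
\noindent\textbf{(F2)} \emph{If $F_y$ meets $V$ cleanly in a union of tori, then $CF^*(F_y,V;\cO_y)$ has a model with differential $d_0+d_+$. Here $d_0$ is the Morse differential of $F_y\cap V$ with coefficients in $\Bbbk[H_1(F_y)]$, with each component shifted by its Maslov index. All entries of $d_+$ have positive valuation.}

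This is the Morse--Bott model \cite{Pz,Se2}, which is also used in \cite[\S5.6]{SS}.

\smallskip
A point of $Y_P$ lies in the support of $H^*(C_P)$ exactly when the fibre of $C_P$ at that point is not acyclic. By (F1), these supports patch together to a reduced analytic subset $\cE\subset Y$, the total mirror support of \cite{SS}. The set $\trop(\cE)$ is contained in the projection of $V$ to $\R\times B$.

\subsection{Tropicalization}

An analytic subset of $Y$ has a locally finite decomposition into irreducible components. Each is equidimensional, and restricts on an affinoid subdomain to a union of irreducible components \cite{Co}. We also use the following result; see \cite[Proposition 5.4]{Gu} and \cite[\S5.3]{SS}.

\begin{thm}[Berkovich, Gubler]\label{thm:BG}
If $Z\subset Y$ is an irreducible analytic subset of dimension $d$, then $\trop(Z)$ is a locally finite rational polyhedral complex of pure dimension $d$.
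\end{thm}

Below, $P=I\times Q$ denotes a closed box in some integral affine coordinates, where the interval $I$ has positive length. The ring $\cO_I$ of the annulus $Y_I$ is a principal ideal domain, with coordinate $z_1$.

\begin{lem}\label{lem:finite}
Let $H$ be a finite $\cO_{P}$-module whose support tropicalizes into $I\times\Int Q$. Then $H$ is a finite $\cO_I$-module.
\end{lem}

\begin{proof}
Write $Q=\prod_{i\geq2}[a_i,a_i']$. The algebra $\mathcal S=\cO_P/\operatorname{Ann}H$ is a quotient of a Tate algebra over $\cO_I$, whose variables $\xi_j$ map to the monomials $T^{-a_i}z_i$ and $T^{a_i'}z_i^{-1}$. These have absolute value less than one at every point of the support. So they are topologically nilpotent in $\mathcal S$ \cite[\S6.2.3]{BGR}.

Choose $\ell$ so that every $\xi_j^\ell$ has residue norm less than $1/2$. Consider the finitely many monomials of degree less than $\ell$ in each $\xi_j$. A series of norm at most $c$ is congruent to an $\cO_I$-combination of these monomials, with coefficients of norm at most $c$, plus a series of norm at most $c/2$. Iterating shows that these monomials generate $\mathcal S$ over $\cO_I$.
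\end{proof}

Let $Z\subset Y$ be an irreducible reduced curve. Call $P=I\times Q$ \emph{adapted} to $Z$ if $\trop(Z)\cap P\subset I\times\Int Q$. In that case $\mathcal S=\cO(Z\cap Y_P)$ is finite over $\cO_I$. It is torsion-free, being reduced of pure dimension one, and so it is free. Its rank is the degree of $z_1:Z\cap Y_P\to Y_I$.

\begin{prop}\label{prop:balanced}
The edges of $\trop(Z)$ carry weights $w_e$ which make it a tropical curve, and which have the following property. If an adapted box meets $\trop(Z)$ in a segment of a single edge $e$, with primitive direction $u$, then $z_1$ has degree $w_e|u_1|$ over that box.
\end{prop}

\begin{proof}
For an adapted box, let $\Nm:\mathcal S\to\cO_I$ be the norm. For $f\in\mathcal S$ and $c\in Y_I$, the number $\val\Nm(f)(c)$ is the sum of the values of $\val f$ on the fibre over $c$, counted with multiplicity.

We also recall the Newton polygon of a non-zero $g\in\cO_I$. Away from the valuations of the zeros of $g$, the number $\val g(c)$ depends only on $t=\val c$. It extends to a continuous piecewise affine function of $t$, whose slope drops at $t$ by the number of zeros of valuation $t$.

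Let $y$ be an interior point of $e$, and let $m$ be a primitive covector with $m(u)\ne0$. Taking $m$ as first coordinate, we find a small adapted box centred at $y$. Let $d_e(m)>0$ be the resulting degree. It is the length of the subscheme $\{z^m=c\}$ of $Z$ lying over $y$, for any $c$ of valuation $m(y)$. It does not depend on the box, and it is constant along $e$.

Let $m'$ be a second such covector. Choose $c$ with $\val c=m'(y)$, and take the norm of $f=z^{m'}-c$ with respect to the projection $z^m$. Over a point $y'\ne y$ of the edge we have $\val f=\min(m'(y'),\val c)$. So, as a function of $t=m(y')$, the slope of $\val\Nm(f)$ drops at $m(y)$ by
\[
d_e(m)\,|m'(u)|/|m(u)| .
\]
The number of zeros of $\Nm(f)$ is the length of $\mathcal S/f\mathcal S$, which is $d_e(m')$. Hence $w_e=d_e(m)/|m(u)|$ is independent of $m$. Choosing $m(u)=1$ shows that it is a positive integer.

Now let $y$ be a vertex, with outgoing primitive directions $u_j$ and weights $w_j$. Choose a primitive $m$ with all $m(u_j)\ne0$, and a small adapted box centred at $y$ with first coordinate $m$. For any integral covector $m'$, the function $\Nm(z^{m'})$ is a unit. So its valuation is affine in $t$. Its slopes for $t>m(y)$ and $t<m(y)$ are respectively
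\[
\sum_{m(u_j)>0}w_j\,m'(u_j)\qquad\text{and}\qquad-\sum_{m(u_j)<0}w_j\,m'(u_j).
\]
These are equal for every $m'$, so $\sum_jw_ju_j=0$.
\end{proof}

\subsection{Multiplicities}

\begin{lem}\label{lem:mult}
Let $Z$ be a one-dimensional irreducible component of $\cE$. There is an integer $\mu_Z$ such that, for every Floer chart $P$ and every minimal prime $\fp\subset\cO_P$ of $Z\cap Y_P$,
\[
\sum_i(-1)^i\operatorname{length}H^i(C_P)_\fp=\mu_Z .
\]
\end{lem}

\begin{proof}
The lengths are finite, because $\fp$ is a minimal prime of the support. Let $\eta$ be a point of the curve defined by $\fp$ at which $\cE$ is smooth; this excludes only finitely many points. Then $\fp$ generates a prime ideal in the completed local ring $\hat\cO_\eta$, namely the ideal of $\cE$. By flatness, the lengths can be computed at this prime from the completed stalks of the $H^i(C_P)$ at $\eta$.

By (F1), these completed stalks are those of the cohomology of $CF^*(F_y,V;\cO_y)$, where $y=\trop(\eta)$. So the alternating sum depends only on $\eta$, and not on $P$.

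For each integer $\mu$, the components of the sets $Z\cap Y_P$ on which the sum equals $\mu$ therefore patch together to an analytic subset of $Z$. So do the remaining components. Since $Z$ is irreducible, only one value occurs.
\end{proof}

\subsection{Ends of any multiplicity}

Choose $R$ so that $V$ is cylindrical over $|r|\ge R$. In the region $|r|>R$, the set $\trop(\cE)$ lies in finitely many rays parallel to $\R$. By Theorem \ref{thm:BG}, a component of $\cE$ whose tropicalization meets this region has dimension at most one.

Let $\mathcal Z$ be the set of one-dimensional such components. By Proposition \ref{prop:balanced}, for each $Z\in\mathcal Z$ the curve $\trop(Z)$ meets the region in a union of entire rays, each of constant weight. In particular it meets the compact set $\{|r|=R+1\}$, so $\mathcal Z$ is finite.

\begin{prop}\label{prop:ends}
There is a sign $\epsilon$, the same at both ends, such that
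\[
\partial^\pm V=\epsilon\sum_{Z\in\mathcal Z}\mu_Z\,\partial^\pm\trop(Z)\quad\text{in }\Z^B .
\]
\end{prop}

\begin{proof}
Fix $b\in B$ and $r$ with $\pm r>R$, and put $y=(r,b)$. Let $w_Z$ be the coefficient of $b$ in $\partial^\pm\trop(Z)$. Choose a Floer chart $P=I\times Q$ centred at $y$, with $I$ contained in the region $|r|>R$, so small that $\trop(\cE)\cap P\subset I\times\{b\}$. Fix $c\in\Lambda^*$ of valuation $r$. We compute the Euler characteristic $\chi$ of $C_P/(z_1-c)$ in two ways.

By Lemma \ref{lem:finite}, the modules $H^i=H^i(C_P)$ are finite over $\cO_I$. For a finite module over this ring, the dimension of the cokernel of $z_1-c$ minus the dimension of its kernel equals the rank. The long exact sequence for multiplication by $z_1-c$ therefore shows that $C_P/(z_1-c)$ has finite-dimensional cohomology, with
\[
\chi=\sum_i(-1)^i\operatorname{rank}_{\cO_I}H^i .
\]
The rank of $H^i$ is the sum, over the one-dimensional primes $\fp$ of $\cE\cap Y_P$, of the length of $H^i_\fp$ times the degree of $\cO_P/\fp$ over $\cO_I$. Lemma \ref{lem:mult} and Proposition \ref{prop:balanced} now give
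\begin{equation}\label{eq:chi}
\chi=\sum_{Z\in\mathcal Z}\mu_Zw_Z .
\end{equation}

On the other hand, the cohomology of $C_P/(z_1-c)$ is supported at finitely many points of $Y_y$. It is unchanged by base change to $\cO_y$. By (F1), $\chi$ is thus the Euler characteristic of $CF^*(F_y,V;\cO_y)/(z_1-c)$.

The torus $F_y=S^1_r\times F_b$ meets $V$ cleanly, in one copy of $F_b$ for each end at $\pm\infty$ which carries a shift of $F_b$. Loops in these copies do not wind around $S^1_r$. By (F2), our complex is therefore homotopy equivalent to
\[
\bigl(C_0\,\hat\otimes_\Bbbk\,\Lambda,\ d_0+d_+\bigr),\qquad\|d_+\|<1,
\]
where $(C_0,d_0)$ is the direct sum of the shifted Morse complexes of these copies, with coefficients in $\Bbbk[\pi_1F_b]$.

The universal cover of $F_b$ is contractible, so each copy contributes one dimension to $H^*(C_0,d_0)$. An end carrying $F_b[s]$ contributes in a degree of parity $s+s_0$. Here $s_0$ is the same for all ends, positive or negative, since the local model is always a circle crossing a radial line with its standard grading. Put $\epsilon=(-1)^{s_0}$. Then the Euler characteristic of $H^*(C_0,d_0)$ is $\epsilon$ times the coefficient of $b$ in $\partial^\pm V$.

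Choose a $\Bbbk$-linear deformation retraction of $(C_0,d_0)$ onto its cohomology. It extends to the completed tensor product by operators of norm at most one. Since $\|d_+\|<1$, the series in the homological perturbation lemma converge. They give a homotopy equivalence from our complex to one with underlying graded vector space $H^*(C_0,d_0)\otimes\Lambda$. Hence $\chi$ is $\epsilon$ times the coefficient of $b$ in $\partial^\pm V$. Comparison with \eqref{eq:chi} finishes the proof.
\end{proof}

\subsection{Conclusions}

\begin{thm}\label{thm:chow}
If $B$ is closed and $V$ is an unobstructed cylindrical cobordism whose ends are fibres, then $\partial^+V=\partial^-V$ in $\CH_0(B)$.
\end{thm}

\begin{proof}
For $Z\in\mathcal Z$, the tropical curve $\trop(Z)$ gives the relation $\partial^+\trop(Z)=\partial^-\trop(Z)$ in $\CH_0(B)$. Multiply by $\epsilon\mu_Z$, sum over $\mathcal Z$, and apply Proposition \ref{prop:ends}.
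\end{proof}

\begin{cor}\label{cor:free}
If $B$ is closed and contains no non-constant tropical curve, then
\[
\Cob^\unob_\fib(X(B)/\C^*)\cong\Z^B .
\]
\end{cor}

\begin{proof}
As observed in \cite[\S3.5]{SS}, the hypothesis implies $\CH_0(B)=\Z^B$. Indeed, let $C\subset\R\times B$ be a tropical curve whose ends are parallel to $\R$. The edges of $C$ which are not contracted by the projection to $B$ push forward to a tropical curve in $B$. So there are no such edges, and $C$ is a union of weighted lines $\R\times\{b\}$.

By Theorem \ref{thm:chow}, the surjection $\Z^B\to\Cob^\unob_\fib(X(B)/\C^*)$ therefore has a left inverse.
\end{proof}

\end{document}
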